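\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\tX}{\widetilde X}
\newcommand{\hT}{\widehat T}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\im}{{\rm Im}}

\title[Universality of the Brill--Noether strata]{Universality of the Brill--Noether strata\\ of normal surface singularities}
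\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularities, plumbing graphs, Picard group, Abel map, Brill--Noether theory, generic analytic structure, Murphy's law}
\subjclass[2020]{Primary 32S25, 14J17; Secondary 14H51, 14C22, 32S50, 68Q17}

\begin{abstract}
Consider a resolution of a complex normal surface singularity whose link is a rational homology sphere. Its line bundles with Chern class $l'$ and $h^1=k$ form the Brill--Noether stratum $W_{l',k}$. We prove that every affine scheme of finite type defined over $\Q$ is such a stratum, up to a factor $(\C^*)^2\times\C^b$, for a suitable resolution graph and for \emph{all} analytic structures on that graph. The link can be chosen to be an integral homology sphere.

In particular, the strata of generic singularities satisfy Murphy's law, and it is NP-hard to decide from the graph whether such a stratum is empty. Unless ${\rm P}={\rm NP}$, the combinatorial formulae of Nagy and N\'emethi therefore do not extend to the full stratification.

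For generic singularities we also prove universality in Chern class zero, where the strata do not depend on the resolution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{ss:problem}
Let $\tX$ be a good resolution of a complex normal surface singularity, with exceptional curve $E$ and dual graph $\Gamma$. All links in this article are rational homology spheres. The line bundles with a given Chern class $l'$ then form an affine space $\pic^{l'}(\tX)$ of dimension $p_g$, stratified by
$$W_{l',k}(\tX)=\{\cL\in\pic^{l'}(\tX)\,:\,h^1(\tX,\cL)=k\}.$$
Any effective cycle $Z$ supported on $E$ has similar strata $W_{l',k}(Z)$. The Brill--Noether problem for singularities asks which strata are nonempty, and what they look like. Nagy and N\'emethi name this `$h^1$--problem' as the main motivation for their theory of Abel maps \cite[\S1]{NNI}, and a Brill--Noether theory as its final goal \cite[\S1]{NNdim}.

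The model is the general smooth projective curve. Its strata are smooth, and their dimensions are given by the Brill--Noether number \cite{GH,Gi}. For singularities, the role of the general curve is played by the generic analytic structure on $\Gamma$, and the known results follow this model closely. The geometric genus, the divisorial Hilbert series and the multiplicity of a generic singularity have closed expressions in terms of the Riemann--Roch function $\chi$ of the graph \cite{NNII,NNmult}. So does the $h^1$ of a generic line bundle \cite{NNI}. For the image of the Abel map $c^{l'}(Z)$, which consists of the bundles without fixed components, the generic structure gives \cite{NNdim}
\begin{equation}\label{eq:NN}
{\rm codim}\,\im (c^{l'}(Z))=\max_{0\leq Z'\leq Z}\big\{-(l',Z')-\chi(Z')+\chi(E_{|Z'|})\big\},
\end{equation}
where $E_{|Z'|}$ is the reduced cycle with the same support as $Z'$.

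The deeper strata are known in special cases. The stratification of elliptic singularities is determined in \cite{NNIII}. Nagy studies pencils of degree two on generic singularities \cite{Nagy}. L\'aszl\'o and Nagy find the largest $h^1$ on the image of the Abel map for weighted homogeneous germs, and for certain Chern classes on splice quotients \cite{LN}.

We show that for arbitrary graphs the analogy with the general curve breaks down completely: the problem contains every system of polynomial equations with integer coefficients.

\subsection{The universality theorem}
The strata carry their determinantal scheme structure, see \ref{ss:strata}. Throughout, $Y$ is the complex affine scheme defined by a finite system of polynomials with integer coefficients. It may be empty or nonreduced.

\begin{theorem}\label{th:A} {\bf (Universality)}
For every $Y$ there exist a negative definite tree $\Gamma$, a Chern class $l'$ and an integer $k$ such that the following facts hold for \emph{every} resolution $\tX$ with dual graph $\Gamma$.

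(a) $h^1(\tX,\cL)\leq k$ for all $\cL\in\pic^{l'}(\tX)$.

(b) For some $b\geq0$ there is an isomorphism of schemes
$$W_{l',k}(\tX)\simeq Y\times(\C^*)^2\times\C^b.$$

(c) No bundle in $W_{l',k}(\tX)$ has fixed components.

The graph is that of a minimal good resolution. One can require in addition either that the link be an integral homology sphere, or that $(\Gamma,l',k)$, written in unary, be computed from the equations of $Y$ in polynomial time.
\end{theorem}

Hence the strata of generic singularities satisfy Murphy's law in the sense of Vakil \cite{Vakil}: every singularity type defined over $\Q$ occurs on them, up to a smooth factor. They can be everywhere nonreduced, they can have any number of components, and these components need not be unirational. The same holds for Gorenstein singularities, since every unimodular graph supports a Gorenstein structure \cite{PP}.

\subsection{Consequences for combinatorial formulae}
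The expression maximized in (\ref{eq:NN}) is a sum of terms, each of which involves the coefficients of $Z'$ at one vertex or at the two ends of one edge. By recursion on the tree, its maximum is computed in time polynomial in the size of $(\Gamma,l',Z)$, written in unary. This remains true for any such expression in a fixed number of cycles between $0$ and $Z$.

\begin{corollary}\label{cor:NP}
The following problems are NP-hard for the generic analytic structure, even if the input $(\Gamma,l',Z,k)$, with $Z\geq E$, is written in unary:

(a) deciding whether $W_{l',k}(Z)$ is nonempty;

(b) computing the maximum of $h^1(Z,\cL)$ on $\pic^{l'}(Z)$, or on $\im(c^{l'}(Z))$;

(c) computing the codimension of a nonempty stratum $W_{l',k}(Z)$.
\end{corollary}

So none of these invariants has a formula of the type (\ref{eq:NN}), unless ${\rm P}={\rm NP}$. Our graphs are large, and $k$ is far from the generic value of $h^1$. Formulae for special families of graphs, or for small jumps of $h^1$, are not excluded.

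\subsection{Chern class zero}
The group $\pic^0(\tX)$ and its stratification do not change under blow up, so they are invariants of the singularity itself. On a compact K\"ahler manifold the cohomology jump loci in $\pic^0$ are unions of translated subtori \cite{GL}. In the local case there is no such restriction.

\begin{theorem}\label{th:B}
For every $Y$ there exist a negative definite tree $\Gamma'$ and an integer $k_0$ with the following property. If $\tX'$ has dual graph $\Gamma'$ and generic analytic structure, then $h^1\leq k_0$ on $\pic^0(\tX')$, and $W_{0,k_0}(\tX')\simeq Y\times(\C^*)^2\times\C^b$ for some $b\geq 0$.
\end{theorem}

\subsection{The method}
Universality theorems go back to Mn\"ev \cite{Mnev}. Close in spirit to ours are Cartwright's theorem on lifting divisors from graphs to curves \cite{Cart}, and Wang's realization of arbitrary jump loci on CW complexes \cite{Wang}. Cartwright stores a configuration of points and lines in a graph with many cycles. Here the graph is a tree, and the analytic structure cannot be used to store the equations either.

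In section \ref{s:graphs} we turn ramification conditions on linear systems on a double line $2E_0$ into Brill--Noether conditions. The tool is the towers of blow ups used in \cite{NNdim}. The position of the points where the conditions are imposed depends on the analytic structure. On a reduced line, ramification conditions at distinct points are always dimensionally independent \cite{EH}. On a double line this fails, as we show in section \ref{s:univ}: one condition, repeated at many points, becomes a differential equation which does not involve these points. We apply this equation to sparse polynomials. (Relations among the derivatives of monomials also underlie the reducible strata of rational curves found in \cite{CR}.) Its solvability conditions are bilinear, and in the Appendix we show that they can encode any $Y$. Theorem \ref{th:A} and Corollary \ref{cor:NP} are proved in \ref{ss:proofA}, and Theorem \ref{th:B} in section \ref{s:gen}.

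\section{Preliminaries}

\subsection{Notation}
The components $E_v$ of $E$ are rational curves, and $\Gamma$ is a tree. They generate a negative definite lattice $L$. The dual lattice $L'=H^2(\tX,\Z)$ has the basis $E_v^*$ given by $(E_v^*,E_u)=-\delta_{uv}$, and a class $l'\in L'$ is specified by its degrees $(l',E_v)$. We write $\chi(l)=-(l,l+K_{\tX})/2$. The fundamental cycle $Z_{min}$ is the smallest nonzero effective cycle whose degrees are all $\leq0$. The coefficient of $x^j$ in a polynomial $f$ is denoted by $[x^j]f$.

\subsection{The strata as schemes}\label{ss:strata}
Let $Z>0$ be a cycle and $\mathcal I$ the nilradical of $\cO_Z$. The support of $Z$ is a union of trees of rational curves, so $H^1(\mathcal I)=H^1(\cO_Z)$. The exponential identifies $\mathcal I$ with $1+\mathcal I$. Therefore $\pic^{l'}(Z)$ is an affine space over $H^1(\cO_Z)$, and for any affine space $B$ the line bundles of class $l'$ on $Z\times B$ correspond bijectively to the morphisms $B\to\pic^{l'}(Z)$.

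Let $\cH_Z$ be the first direct image on $\pic^{l'}(Z)$ of the universal bundle. It commutes with base change, and its fibre at $\cL$ is $H^1(Z,\cL)$. The Fitting ideal ${\rm Fitt}_{k-1}(\cH_Z)$ defines the closed subscheme $\{h^1\geq k\}$. The stratum $W_{l',k}(Z)$ is its open subscheme where $h^1=k$.

\begin{para}\label{p:restr}
For $0<Z\leq Z'$ the restriction $\pic^{l'}(Z')\to\pic^{l'}(Z)$ is an affine surjection, and $\cH_{Z'}$ surjects onto the pullback of $\cH_Z$. The kernel is a quotient of a coherent sheaf with fibres $H^1(Z'-Z,\cL(-Z))$. Hence it is zero if $H^1(\tX,\cL(-Z))=0$ for all $\cL\in\pic^{l'}(\tX)$. For $Z\gg0$ all these objects stabilize, and this defines $\cH_{\tX}$ and the schemes $W_{l',k}(\tX)$.
\end{para}

\subsection{Vanishing and blow ups}
We use the following form of the Grauert--Riemenschneider theorem \cite[Th. 10.4]{Kollar}. For a line bundle $\cN$ on any resolution $S$, good or not,
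\begin{equation}\label{eq:GR}
H^1(S,\cN)=0\quad\text{if }(c_1(\cN)-K_S,C)\geq0\text{ for all irreducible exceptional curves }C.
\end{equation}

Let $\pi$ be a composition of point blow ups of a smooth surface, with relative canonical divisor $K_\pi$. Then $R\pi_*\cO=R\pi_*\cO(K_\pi)=\cO$. If $Z$ and $\pi^*Z-K_\pi$ are effective, the projection formula gives
\begin{equation}\label{eq:blow}
H^i(Z,\cL)=H^i(\pi^*Z,\pi^*\cL)=H^i(\pi^*Z-K_\pi,\pi^*\cL).
\end{equation}
The same holds for families of line bundles.

A point of $E$ is \emph{free} if it lies on only one component. A \emph{tower} of length $j$ on $E_v$ is a sequence of $j$ blow ups: first at a free point of $E_v$, and then always at a free point of the newest curve. Its relative canonical divisor has multiplicities $1,\dots,j$. It has degree $1$ on $E_v$, degree $-1$ on the last curve, and degree $0$ on all the other curves.

\subsection{Generic structures}\label{ss:generic}
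We use `generic' in the sense of \cite{NNII}. Only the following property is needed, and only in section \ref{s:gen}. If $\tX$ is generic and $Z\geq E$, then $\cO_Z(-Z)$ has the smallest $h^1$ among the line bundles on $Z$ with its Chern class. This follows from \cite[Th. A(b)]{NNII} and \cite[Th. 5.3.1]{NNI}.

\section{Systems of tests and their resolution graphs}\label{s:graphs}

\subsection{Tests}
Fix $d\geq1$. Let $H$ be the space of pairs $s=(s_0,s_1)$ of polynomials in $x$ with $\deg s_j\leq d+j$. For $q\in\bP^1$ and $c\geq1$ we define a basis $\{\epsilon^\mu_{q,c}\}_\mu$ of $H^*$ by
\begin{align*}
\epsilon^{2i}_{q,c}(s)&=\text{the $i$-th Taylor coefficient of $s_0$ at $q$}&&(0\leq i\leq d),\\
\epsilon^{2i+2c+1}_{q,c}(s)&=\text{the $i$-th Taylor coefficient of $s_1$ at $q$}&&(0\leq i\leq d+1).
\end{align*}
At $q=\infty$ the $i$-th Taylor coefficient of $s_j$ means $[x^{d+j-i}]s_j$. We call $\mu$ the \emph{weight} of $\epsilon^\mu_{q,c}$.

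\begin{definition}
A \emph{test} is a triple $w=(q,c,m)$, where $m$ is one of the above weights and $2\leq m\leq4c$. Its \emph{rows} are the elements of the affine space
$$\Lambda_w=\epsilon^m_{q,c}+\langle\epsilon^\mu_{q,c}:\mu<m\rangle\subset H^*.$$
A \emph{system of tests} $\cT$ is a nonempty finite set of tests in which the points other than $0$ and $\infty$ are regarded as labels. A \emph{position} assigns distinct elements of $\C^*$ to these labels.
\end{definition}

Given a position, put $\Lambda=\prod_{w\in\cT}\Lambda_w$. A point $\rho=(\rho_w)\in\Lambda$ is a linear map $H\to\C^{\cT}$. We denote by $\Sigma_r\subset\Lambda$ the subscheme $\{\dim\ker\rho\geq r\}$, defined by the minors of size $\dim H-r+1$.

\subsection{The graph of a system of tests}
Blow up the origin of $\C^2$, and call the exceptional curve $E_0$. Choose distinct points of $E_0$, one for each $q$ occurring in $\cT$. Then proceed as follows.

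\begin{enumerate}
\item For each $q$, let $c_q$ be the largest $c$ which occurs with $q$. Blow up $q$, and then repeatedly the intersection of $E_0$ with the newest curve. Stop when $c_q+1$ curves $A_{q,1},\dots,A_{q,c_q+1}$ have been created.
\item For each pair $(q,c)$ which occurs, blow up $A_{q,c}\cap A_{q,c+1}$. Call the new curve $E_{q,c}$.
\item For each test $w=(q,c,m)$, build a separate tower of length $4c+2$ on $E_{q,c}$. Its curves, in order of creation, are $F_{w,4c+1},F_{w,4c},\dots,F_{w,0}$.
\end{enumerate}
The resulting tree is the \emph{core}. It is negative definite and unimodular. For each test $w=(q,c,m)$ we attach three new vertices, called \emph{leaves}: one leaf $C_w$ to $F_{w,m+1}$, and two leaves $C_w'$, $C_w''$ to $F_{w,0}$. We denote by $\Gamma$ the tree obtained with any Euler numbers on the leaves which make it negative definite. The class $l'$ is defined by
$$(l',E_0)=d,\qquad (l',F_{w,0})=3,\qquad (l',C_w)=m-1,$$
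all other degrees being zero.

Let $T$ be the cycle which has multiplicity one on every leaf and degree zero on every curve of the core. It is the total transform of the plane curve germ $\overline C$ obtained from the leaves by contracting the core. So $T$ is integral, $T\geq E$, and $T$ does not depend on the Euler numbers of the leaves.

\begin{para}\label{p:euler} {\bf Two choices of Euler numbers.}

(i) Choose them so that $(T,C)=-(l',C)$ for each leaf $C$. Then all the degrees of $T$ are $\leq0$, and some are negative. Since $T\geq E$ and the graph is connected, it is negative definite. The multiplicities of $T$ are intersection numbers of $\overline C$ with curvettes of the core, and all the branches involved have multiplicity at most $2\max_qc_q+1$. By Noether's formula, $\Gamma$ and $T$ have size polynomial in $|\cT|$ and $\max_q c_q$, even in unary.

(ii) Attach the leaves one at a time. When $C$ is attached to $E_v$, put $C^2=(E_v^*)^2-1$, where $E^*_v$ is computed in the unimodular graph built so far. Then $C+E_v^*$ is orthogonal to the previous lattice and has square $-1$. Hence the graph stays negative definite and unimodular.

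In both cases the only $(-1)$-vertices are the $F_{w,0}$. They have valency three, so $\Gamma$ is the graph of a minimal good resolution.
\end{para}

\subsection{The cohomology of the line bundles of class $l'$}

\begin{theorem}\label{th:real} {\bf (Realization)}
Let $\tX$ be any resolution with graph $\Gamma$, and let $Z\geq T$. Then there are a position of $\cT$ and an isomorphism of varieties $\pic^{l'}(Z)\simeq\Lambda\times\C^b$ with the following properties.

(a) $\cH_Z$ is the pullback of the cokernel of the universal map $H\otimes\cO_\Lambda\to\cO_\Lambda^{\cT}$. In particular, a bundle $\cL$ lying over $\rho$ has
$$h^1(Z,\cL)=|\cT|-\dim H+\dim\ker\rho.$$

(b) If for every $q$ some $s\in\ker\rho$ has $\epsilon^0_{q,c}(s)\neq0$, then $\cL$ has no fixed components.

\noindent The same holds with $\tX$ in place of $Z$.
\end{theorem}

\begin{proof}
{\it Step 1. Coordinates.} By Castelnuovo's criterion we can undo the blow ups (3), (2) and (1) on $\tX$. This gives a map $\sigma:\tX\to S$ onto a smooth surface, on which $E_0$ is a $(-1)$-curve. Contract it to a smooth point with maximal ideal $\m$. Choose coordinates at this point so that, in the chart $(x,y)\mapsto(xy,y)$ of $S$, the points of $E_0$ labelled $0$ and $\infty$ are $x=0$ and $x=\infty$. The other points define the position.

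We identify $H$ with $\m^d/\m^{d+2}$ by $s\mapsto y^d(s_0(x)+ys_1(x))$. Near a finite $q$ we use the coordinates $(x-q,y)$. Near $\infty$ we use $(1/x,xy)$, and everything below is the same. The centres of the blow ups (1) and (2) are torus fixed in these coordinates. Therefore the two coordinates have orders $2$ and $2c+1$ along $E_{q,c}$ and along the towers built on it, and their strict transforms miss these curves.

Put $M=\sigma^*E_0$. Let $K_\tau$ be the relative canonical divisor of all the towers together. Set
$$Z_0=2M-K_\tau,\qquad Z_1=Z_0+\sum_wC_w,\qquad Z_2=Z_1+\sum_w(C_w'+C_w'').$$
The multiplicity of $Z_0$ along $F_{w,j}$ is $j$. So $Z_0$ is effective, $(Z_0,C_w)=m+1$, and $C_w'$, $C_w''$ are disjoint from $Z_1$. The germ $\overline C$ has multiplicity at least two, hence $Z_2\leq T$.

\smallskip
{\it Step 2. $H^1(\tX,\cL(-Z_2))=0$ for all $\cL\in\pic^{l'}(\tX)$.} Write $\cN=\cL(-Z_2)$. Let $K'$ be the pullback to $\tX$ of the relative canonical divisor of the shorter towers, which stop at the curves $F_{w,m+1}$. The bundles $\cN$ and $\cO(K')$ have the same degree on every curve contracted by $\sigma$. Indeed, on $F_{w,m+1}$ both have degree $-1$. On $E_{q,c}$ both degrees equal the number of towers built on this curve. On the other curves both are zero; for $\cN$ on $F_{w,0}$ this reads $3-1-2=0$.

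Hence $\cN=\sigma^*\cN_1\otimes\cO(K')$ for a line bundle $\cN_1$ on $S$. Since $R\sigma_*\cO(K')=\cO_S$, we get $H^1(\tX,\cN)=H^1(S,\cN_1)$. The exceptional curves of $S$ are $E_0$ and the images of the leaves. On $E_0$ the degree of $\cN_1$ is $d+2$, and that of $K_S$ is $-1$. The divisor $K_\sigma-K'$ is effective and contains no leaf. So for a leaf $C$,
$$(c_1(\cN_1)-K_S,\sigma(C))=(c_1(\cN)-K_{\tX}+K_\sigma-K',C)\geq(l',C)-(Z_0,C)+2\geq0.$$
Now (\ref{eq:GR}) gives the vanishing. The bundles of class $l'$ are trivial on $C_w'$ and $C_w''$. By \ref{p:restr}, it follows that $\cH_Z$ is the pullback of $\cH_{Z_1}$.

\smallskip
{\it Step 3. The matrix.} Put $\mathcal M=\cO_{Z_0}(-dM)$. By (\ref{eq:blow}), applied to $2E_0\subset S$,
$$H^1(\cO_{Z_0})=0,\qquad H^1(\mathcal M)=0,\qquad H^0(\mathcal M)=\m^d/\m^{d+2}=H.$$
Let $t$ be an affine coordinate on $C_w$ centred at its point on $F_{w,m+1}$. The scheme $Z_0\cap C_w$ has coordinate ring $R_w=\C[t]/(t^{m+1})$. Put $U_w=1+tR_w$ and $U=\prod_wU_w$. A point $u=(u_w)\in U$ glues $\mathcal M$ and the bundles $\cO_{C_w}(m-1)$ into a bundle $\cL_u\in\pic^{l'}(Z_1)$. In the coordinates $\log u_w$, the map $U\to\pic^{l'}(Z_1)$ is affine. Its linear part is induced by the connecting map of
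$$0\to\cO_{Z_1}\to\cO_{Z_0}\oplus\textstyle\bigoplus_w\cO_{C_w}\to\bigoplus_wR_w\to0.$$
It is surjective, because the middle term has no $H^1$ and the constants of $R_w$ extend to $C_w$.

Let $s|_w\in R_w$ be the restriction of $s\in H$ in the trivialization of Step 1, that is, the restriction of $s_0+ys_1$. The above sequence, tensored with $\cL_u$, shows that $H^0(\cL_u)$ and $H^1(\cL_u)$ are the kernel and cokernel of
$$H\oplus\textstyle\bigoplus_w\C[t]_{\leq m-1}\to\bigoplus_wR_w,\qquad (s,(f_w))\mapsto(u_w\,s|_w-f_w)_w.$$
Equivalently, they are the kernel and cokernel of
\begin{equation}\label{eq:matrix}
H\to\C^{\cT},\qquad s\mapsto\big([t^m](u_w\,s|_w)\big)_w.
\end{equation}
The description of $H^1$ is valid for the whole family over $U$.

By Step 1, the two local coordinates have orders $2$ and $2c+1$ on $C_w$. So $s_0$ has even order and $ys_1$ has odd order, and the order of $s_0+ys_1$ is the least $\mu$ with $\epsilon^\mu_{q,c}(s)\neq0$. Consequently $s\mapsto s|_w$ embeds $H/\bigcap_{\mu\leq m}\ker\epsilon^\mu_{q,c}$ in $R_w$. On $\bigcap_{\mu<m}\ker\epsilon^\mu_{q,c}$ it equals $\gamma\,\epsilon^m_{q,c}(s)\,t^m$ for a constant $\gamma\neq0$. As $u_w$ varies, $f\mapsto[t^m](u_wf)$ runs over all the functionals on $R_w$ with value $1$ at $t^m$. Therefore the $w$-th row of (\ref{eq:matrix}), divided by $\gamma$, defines an affine surjection $U_w\to\Lambda_w$. In particular $U\simeq\Lambda\times\C^{b'}$ over $\Lambda$.

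\smallskip
{\it Step 4. Proof of (a).} Contract the core. Each of the three leaves of $w$ becomes a curve with a point of multiplicity $2c+1$, so its arithmetic genus is at least $c(2c+1)$. By (\ref{eq:blow}), $h^1(\cO_T)$ is the arithmetic genus of the union of these curves. Thus
$$h^1(\cO_Z)\geq h^1(\cO_T)\geq\textstyle\sum_w3c(2c+1)\geq\sum_wm=\dim U.$$
Both $\pic^{l'}(Z)$ and $U$ map onto $\pic^{l'}(Z_1)$ by affine surjections. Hence $\pic^{l'}(Z)\simeq U\times\C^{b''}$ over $\pic^{l'}(Z_1)$. Together with Steps 2 and 3, this proves (a).

\smallskip
{\it Step 5. Proof of (b).} Extend $\cL$ to $\tX$. By Step 2, every element of $H^0(Z_2,\cL)=\ker\rho\oplus\C^{2|\cT|}$ lifts to $\tX$. So $C_w'$ and $C_w''$ are not fixed components. A section with $\epsilon^0_{q,c}(s)\neq0$ vanishes at no point of $Z_0$ lying over $q$. Each of the remaining components of $E$ contains such a point for some $q$.
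\end{proof}

\begin{remark}
Part (a) also holds for any resolution $\tX$ whose graph is a tree containing $\Gamma$ as a subgraph. On each new vertex one takes $(l',E_v)\geq(Z_2+K_{\tX},E_v)$, and the proof is unchanged. So Theorem \ref{th:A}(a),(b) passes from $\Gamma$ to all larger graphs.
\end{remark}

\section{The universality of systems of tests}\label{s:univ}

\subsection{Preparation}\label{ss:prep}
We first put the equations of $Y$ into a convenient form.

\begin{definition}\label{def:K}
Fix an integer $\ell$, and for $1\leq i\leq\nu$ fix an integer $0\leq\delta_i\leq\ell$ and a set $O_i\subset\{1,\dots,\ell\}$. The associated \emph{convolution scheme} $\cK$ parametrizes the tuples of polynomials
$$p=1+p_1z+\dots+p_\ell z^\ell,\qquad g_i=1+g_{i,1}z+\dots+g_{i,\delta_i}z^{\delta_i}\quad(1\leq i\leq\nu)$$
such that each $[z^{\delta_i}]g_i$ is invertible, and $[z^o](pg_i)=0$ for all $i$ and all $o\in O_i$.
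\end{definition}

By Lemma \ref{lem:conv} of the Appendix, $Y\times\C^*$ is a convolution scheme with $n:=\sum_i|O_i|\geq2$. Fix such data and put
$$e=2n+1,\qquad\alpha_i=(e+\ell+1)(\nu i^2+i),\qquad\alpha=\alpha_\nu,\qquad d=3\alpha-1.$$
The differences $\alpha_i-\alpha_j$, $i>j$, are pairwise distinct multiples of $e+\ell+1$. Indeed, $\nu(i^2-j^2)+(i-j)$ determines first $i-j$, by reduction modulo $\nu$, and then $i+j$. Consider the sets
$$J_-=\{0,\dots,e\},\qquad J_+=\{d-e+1,\dots,d\},\qquad A=\{2\alpha+\alpha_j-o:1\leq j\leq\nu,\ o\in O_j\}.$$
Then $|A|=n$, and $2\alpha+e<a\leq d$ for all $a\in A$. The \emph{blocks} are the intervals $[\alpha_i-\delta_i,\alpha_i]$ and the one-element subsets of $J_-\cup J_+$. They are pairwise disjoint. Let $r$ be the number of blocks plus $n$.

\begin{para}\label{p:tests} {\bf The tests.} The system $\cT$ has four parts.
\begin{itemize}
\item[(T1)] The tests $(\infty,d+2,m)$ for all weights $m$ with $r$ exceptions. We omit the weights of $[x^j]s_0$, where $j$ is the largest element of a block, and those of $[x^a]s_1$, $a\in A$.
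\item[(T2)] The tests $(0,d+2,m)$, chosen in the same way with `smallest' in place of `largest'.
\item[(T3)] The tests $(q,n+1,4n+3)$, for $2d+e+2$ points $q$ other than $0$ and $\infty$.
\item[(T4)] The test $(\infty,2\alpha-2,4\alpha-2)$.
\end{itemize}
All of them satisfy $2\leq m\leq4c$. For (T1) and (T2), note that the largest weight is $4c-1$, and that the weight $0$ is omitted since $\{0\}$ and $\{d\}$ are blocks.
\end{para}

\subsection{The degeneracy scheme}

\begin{theorem}\label{th:lin}
For every position of the system \ref{p:tests} the following facts hold.

(a) $\dim\ker\rho\leq r$ for all $\rho\in\Lambda$, and $\dim\ker\rho\leq r-2$ for some $\rho$.

(b) $\Sigma_r\simeq\cK\times\C^*\times\C^{b}$ as schemes, where $b$ is independent of the position.

(c) If $\rho\in\Sigma_r$, then $\ker\rho$ contains elements with $s_0=1$ and with $s_0=x^d$.
\end{theorem}

\begin{proof}
We describe the points of $\Sigma_r$ with values in an arbitrary $\C$-algebra $R$. All the constructions are functorial in $R$.

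\smallskip
{\it Step 1. Schubert cells.} Let $\epsilon_1,\epsilon_2,\dots$ be the basis of $H^*$ used in (T1), ordered by weight. Let $B$ be the set of the $r$ omitted indices. The rows of (T1) have the form $\rho_i=\epsilon_i+\sum_{j<i}\lambda_{ij}\epsilon_j$, $i\notin B$. Together with the $\epsilon_j$, $j\in B$, they form a basis of $H^*\otimes R$, which differs from the original one by a unitriangular matrix. So their common kernel $V$ is a free direct summand of rank $r$. It has an \emph{echelon basis} $\{v_j\}_{j\in B}$, meaning that $\epsilon_j(v_j)=1$ and $\epsilon_i(v_j)=0$ for $i<j$.

Conversely, let $V$ have an echelon basis. Then the $\epsilon_j|_V$, $j\in B$, form a basis of $V^*$, and for $i\notin B$ the form $\epsilon_i|_V$ is a combination of those with $j<i$. Hence the rows of (T1) which vanish on $V$ are freely parametrized by the $\lambda_{ij}$ with $j\notin B$, and $V$ is their common kernel. The same discussion applies to (T2).

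It follows that $\dim\ker\rho\leq r$ everywhere. Moreover, the ideal of $\Sigma_r$ is generated by the values of the rows of (T2)--(T4) on $V$. The rows of (T2) vanish on $V$ exactly when $V$ is their common kernel, as both modules are direct summands of rank $r$. So, up to free parameters, the rows of (T1) and (T2) amount to a module $V$ with echelon bases both at $\infty$ and at $0$.

\smallskip
{\it Step 2. The shape of $V$.} For $c=d+2$, all the weights of $s_0$ precede those of $s_1$. Let $V_0$ be the projection of $V$ to the $s_0$-component. List the blocks $[\beta_i,\gamma_i]$ in increasing order. Then $V_0$ has a basis of monic polynomials $G_i$ of degrees $\gamma_i$, and also a basis of the form $x^{\beta_i}+$ higher terms.

By the second basis, the forms $[x^{\beta_j}]$ are coordinates on $V_0$. So the triangular matrix $([x^{\beta_j}]G_i)$ is invertible, and its diagonal entries are units. Subtracting from $G_i$ a combination of the earlier $G_j$, we make the matrix diagonal. The second basis now shows that $G_i$ has no terms below $x^{\beta_i}$. The same argument applies to the kernel of $V\to V_0$, with the elements of $A$ as blocks.

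Let $N$ be the $R$-span of the monomials $x^j$ with $0\leq j\leq d+1$ and $j\notin A$. We have shown that $V$ has a basis
\begin{equation}\label{eq:basis}
(0,x^a)\quad(a\in A),\qquad (G,h_G)\quad(\text{one for each block}).
\end{equation}
Here $h_G\in N$, and $G$ is supported in its block, with top coefficient $1$ and invertible bottom coefficient. This basis is unique. Conversely, any such collection spans a module with both echelon bases. For $f\in J_\pm$ the polynomial $G$ is $x^f$, which proves (c). From now on $G_1,\dots,G_\nu$ denote the polynomials of the blocks $[\alpha_i-\delta_i,\alpha_i]$.

\smallskip
{\it Step 3. The differential equation.} Put $\vartheta=x\,d/dx$. Since $q\neq0,\infty$, a row of (T3) is, up to a nonzero constant,
$$s\mapsto\big(Q(\vartheta)s_1-P(\vartheta)s_0\big)(q),$$
where $Q$ is an arbitrary monic polynomial of degree $n$, and $P$ is arbitrary of degree $\leq e$. Vanishing on the elements $(0,x^a)$ means that $Q(\vartheta)=\prod_{a\in A}(\vartheta-a)$. This operator is an automorphism of $N$.

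Consider the differential operators $D=\sum_{t\in\Z}x^tP_t(\vartheta)$, where the sum is finite and $\deg P_t\leq e$. By Lagrange interpolation, exactly one of them satisfies $DG=Q(\vartheta)h_G$ for the $e+1$ monomials $G=x^f$, $f\in J_-$. Only the indices $-e\leq t\leq d+1$ occur in it. The row at $q$ vanishes on the corresponding $e+1$ elements of (\ref{eq:basis}) if and only if $P=\sum_tq^tP_t$. It then vanishes on $V$ if and only if all the Laurent polynomials $DG-Q(\vartheta)h_G$ vanish at $q$.

The exponents of these Laurent polynomials lie in $[-e,2d+1]$, and we have $2d+e+2$ distinct points $q\in\C^*$. So they vanish at all these points if and only if they are zero. Hence the rows of (T3) and the polynomials $h_G$ are together equivalent to an operator $D$ with
\begin{equation}\label{eq:D}
DG\in N\quad\text{for the polynomial $G$ of every block}.
\end{equation}
This condition does not involve the position.

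\smallskip
{\it Step 4. Solving (\ref{eq:D}).} For a monomial $G=x^f$, the condition says that $P_t(f)=0$ whenever $x^{t+f}\notin N$. For $f\in J_-$ this gives $P_t=0$ if $t<-e$. If $t>e$, then $t+f>d+1$ for all the $e$ elements $f\in J_+$. So $P_t$ is a constant multiple of $\Pi(\vartheta)=\prod_{f\in J_+}(\vartheta-f)$. Thus
$$D=D_0+\varphi(x)\,\Pi(\vartheta),\qquad D_0=\sum_{|t|\leq e}x^tP_t(\vartheta),\qquad\varphi\in x^{e+1}R[x].$$
The conditions $D_0x^f\in N$, $f\in J_\pm$, are linear with constant coefficients. So $D_0$ ranges over a fixed vector space. The exponents of $D_0G_i$ lie in $[0,2\alpha)$, hence $D_0G_i\in N$ automatically.

Put $z=1/x$, and define $g_i$ by $\Pi(\vartheta)G_i=\Pi(\alpha_i)\,x^{\alpha_i}g_i(z)$. Passing from $G_i$ to $g_i$ multiplies each coefficient by a nonzero rational number. So $g_i$ is an arbitrary polynomial of degree $\delta_i$ with constant term $1$ and invertible top coefficient. For $G_i$, condition (\ref{eq:D}) becomes
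\begin{equation}\label{eq:phi}
\varphi\,x^{\alpha_i}g_i(z)\in N.
\end{equation}
For $i=\nu$ this forces $\deg\varphi\leq d+1-\alpha=2\alpha$. Under this bound, the remaining conditions $\varphi x^f\in N$, $f\in J_-$, are automatic, since $2\alpha+e<\min A$. Moreover, (\ref{eq:phi}) now says only that the coefficients of the $x^a$, $a\in A$, vanish. Put $\theta=[x^{2\alpha}]\varphi$.

\smallskip
{\it Step 5. The test (T4).} Its rows are
$$[x^\alpha]s_0+\sum_{j>\alpha}\lambda_j[x^j]s_0+\lambda'\,[x^{d+1}]s_1.$$
Vanishing on the element of (\ref{eq:basis}) with $G=x^f$, $f\in J_+$, determines $\lambda_f$. On $(G_\nu,h_{G_\nu})$ the row takes the value $1+\lambda'\theta\,\Pi(\alpha)/Q(d+1)$. On the other elements it vanishes for reasons of degree. So (T4) requires exactly that $\theta$ be invertible. It determines $\lambda'$, and it leaves the $\lambda_j$ with $j\notin J_+$ free.

\smallskip
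{\it Step 6. Proof of (b).} Write $\varphi=\theta x^{2\alpha}p(z)$, where $p=1+p_1z+\dots+p_{2\alpha-e-1}z^{2\alpha-e-1}$. The equations which are left are
$$[z^{\alpha_i-\alpha_j+o}](p\,g_i)=0\qquad(1\leq i,j\leq\nu,\ o\in O_j).$$
For $i<j$ the exponent is negative, and the equation is empty. For $i=j$ we obtain the equations of $\cK$ in the $g_i$ and $p_1,\dots,p_\ell$. For $i>j$ the exponents $t=\alpha_i-\alpha_j+o$ are pairwise distinct, and $\ell<t<\alpha\leq2\alpha-e-1$. Each of these equations expresses its own coefficient $p_t$ through $g_i$ and earlier coefficients of $p$. The other $p_t$ with $t>\ell$ are free. Thus a point of $\Sigma_r$ consists of a point of $\cK$, the unit $\theta$, and a fixed number of free parameters.

\smallskip
It remains to prove the second half of (a). Take $\rho_w=\epsilon^m_{q,c}$ for every test. The common kernel of the rows of (T1) then contains the $n$ elements $(0,x^a)$. The rows of (T3) are nonzero multiples of $s_1^{(n)}(q)$. They are jointly injective on the span of these elements, because $a\geq n$ and there are more than $d$ points $q$. So $\dim\ker\rho\leq r-n\leq r-2$.
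\end{proof}

\subsection{Proofs of Theorem \ref{th:A} and Corollary \ref{cor:NP}}\label{ss:proofA}
Take $\cK\simeq Y\times\C^*$ from Lemma \ref{lem:conv}, the system $\cT$ of \ref{p:tests}, and its graph with either choice in \ref{p:euler}. Put $k=|\cT|-\dim H+r$. Fitting ideals commute with pullback. So Theorems \ref{th:real} and \ref{th:lin} show that, for every analytic structure and every $Z\geq T$, one has $h^1\leq k$ on $\pic^{l'}(Z)$ and
\begin{equation}\label{eq:main}
W_{l',k}(Z)\simeq\Sigma_r\times\C^{b'}\simeq Y\times(\C^*)^2\times\C^b.
\end{equation}
The same holds for $\tX$. These bundles have no fixed components, by Theorems \ref{th:real}(b) and \ref{th:lin}(c). Choice (ii) gives an integral homology sphere. With choice (i), the data $(\Gamma,l',T,k)$ are constructed in unary in polynomial time, since all the numbers in \ref{ss:prep} are polynomially bounded in $\ell$ and $\nu$. This proves Theorem \ref{th:A}.

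For the corollary take $Z=T$. Deciding whether $Y\neq\emptyset$ is NP-hard, as it includes Boolean satisfiability. This condition is equivalent to $W_{l',k}(T)\neq\emptyset$, and also to either maximum in (b) being equal to $k$. For (c), apply the construction to the disjoint union $Y'$ of $Y\times\C$ and a point. The stratum is then nonempty, of codimension $\dim\Lambda-b-2-\dim Y'$. Here $b$ is the number of free parameters in Theorem \ref{th:lin}, and its proof counts them in polynomial time. So the codimension determines $\dim Y'$, which is positive exactly when $Y\neq\emptyset$. \qed

\section{Chern class zero for the generic analytic structure}\label{s:gen}

\subsection{The graph}
We modify $\Gamma$ so that $-l'$ becomes the fundamental cycle. Take $(\Gamma,l',k)$ as in \ref{ss:proofA}, with choice (i) of the Euler numbers. On each curve $E_v$ of the core build $(l',E_v)$ towers, whose length is the multiplicity of $T$ along $E_v$. Call this modification $\pi$, and put $\hT=\pi^*T-K_\pi$. This cycle is effective. It has multiplicity zero exactly on the last curves of the new towers. Let $\Gamma'$ be the graph obtained by deleting these last curves.

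On $\Gamma'$ the classes $-\hT$ and $\pi^*l'$ have the same degrees. On the core this follows from the number of towers, on the leaves from \ref{p:euler}(i), and on the new curves both degrees are zero.

\begin{lemma}\label{lem:Zmin}
$\hT$ is the fundamental cycle of $\Gamma'$.
\end{lemma}
\begin{proof}
The degrees of $\hT$ on $\Gamma'$ are $\leq0$, so $\Delta=\hT-Z_{min}\geq0$. The leaves have multiplicity one in $\hT$, so they do not occur in $\Delta$. Write $\Delta=\sum_ia_i\mathcal E_i$ with $a_i\in\Z$. Here the $\mathcal E_i$ are the total transforms of the exceptional curves of all the blow ups: the old ones, which create the core, and the new ones, which form $\pi$. We have $(\mathcal E_i,\mathcal E_j)=-\delta_{ij}$, $K_\pi=\sum_{\rm new}\mathcal E_i$ and $(\pi^*T,\Delta)=0$. Thus
$$0\geq(Z_{min},\Delta)=-(K_\pi,\Delta)-\Delta^2=\sum_{\rm old}a_i^2+\sum_{\rm new}a_i(a_i+1).$$
All the terms on the right are $\geq0$, so the old $a_i$ vanish. Hence $\Delta$ is supported on the new curves of $\Gamma'$, on which $K_\pi$ has degree zero. Therefore $\Delta^2\geq0$, and $\Delta=0$.
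\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
Let $\tX'$ have graph $\Gamma'$. As in the theory of sandwiched singularities \cite{Spi}, we plumb the deleted $(-1)$-curves back along small bidiscs. We get a surface $\widehat X$ which contains a neighbourhood of the exceptional curve of $\tX'$. Contracting the new towers gives a map $\pi:\widehat X\to\tX$, where $\tX$ has graph $\Gamma$.

By (\ref{eq:blow}), pullback identifies $\pic^{l'}(T)$ with $\pic^{-\hT}(\hT)$, and $\cH_T$ with $\cH_{\hT}$. Likewise it identifies the Picard varieties and the sheaves $\cH$ of $\tX$ and $\widehat X$. On $\pic^{l'}(\tX)$ we have surjections from $\cH_{\widehat X}$ to the pullback of $\cH_{\tX'}$, and from there to the pullback of $\cH_{\hT}$. Their composition is an isomorphism, by Step 2 of Theorem \ref{th:real}. So $\cH_{\tX'}$ is the pullback of $\cH_T$ under the affine surjection $\pic^{-\hT}(\tX')\to\pic^{l'}(T)$. By \ref{ss:proofA}, we have $h^1\leq k$ on $\pic^{-\hT}(\tX')$ and
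\begin{equation}\label{eq:shift}
W_{-\hT,k}(\tX')\simeq Y\times(\C^*)^2\times\C^b.
\end{equation}

Put $k_0=k-\chi(\hT)$. We identify $\pic^0(\tX')$ with $\pic^{-\hT}(\tX')$ by $\cN\mapsto\cN(-\hT)$, and use the exact sequence
\begin{equation}\label{eq:seq}
H^0(\hT,\cN)\to H^1(\tX',\cN(-\hT))\to H^1(\tX',\cN)\to H^1(\hT,\cN)\to0.
\end{equation}
By Lemma \ref{lem:Zmin} and Laufer's algorithm \cite{Laufer}, $\hT$ can be reached from any $E_v$ by steps $l\mapsto l+E_u$ with $(l,E_u)>0$. At each step $H^0(E_u,\cN(-l))=0$, so $H^0(\hT,\cN)$ injects into $H^0(E_v,\cN)\simeq\C$. A nonzero section on $\hT$ therefore vanishes nowhere. Thus $h^0(\hT,\cN)=0$ outside the linear subspace $P_0=\{\cN:\cN|_{\hT}\simeq\cO_{\hT}\}$, and $h^0(\hT,\cN)=1$ on $P_0$.

Outside $P_0$, the relative version of (\ref{eq:seq}) is a short exact sequence of first direct images. Its last term is locally free of rank $-\chi(\hT)$, so it splits locally. Hence on this open set $h^1(\cN)\leq k_0$, and the schemes $W_{0,k_0}(\tX')$ and $W_{-\hT,k}(\tX')$ coincide.

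Now let $\tX'$ be generic and $\cN\in P_0$. Then $h^1(\tX',\cN(-\hT))=h^1(\cO_{\hT}(-\hT))$. By \ref{ss:generic}, this is the minimum of $h^1$ on $\pic^{l'}(T)$. By Theorems \ref{th:real}(a) and \ref{th:lin}(a), it is at most $k-2$. So (\ref{eq:seq}) gives
$$h^1(\tX',\cN)\leq(k-2)+(1-\chi(\hT))<k_0.$$
Neither stratum meets $P_0$, and the theorem follows from (\ref{eq:shift}). \qed

\section{Appendix. A lemma on convolution schemes}

\subsection{}
As in the von Staudt construction behind Mn\"ev's theorem, we split the equations of $Y$ into elementary operations and encode these one by one.

\begin{lemma}\label{lem:conv}
For every $Y$ there is a convolution scheme $\cK\simeq Y\times\C^*$ with $\sum_i|O_i|\geq2$. Its data can be computed in unary, in polynomial time, from the equations of $Y$.
\end{lemma}

\begin{proof}
Introduce a new variable for each intermediate result in the evaluation of the equations, including their integer coefficients. Then $Y$ is defined by equations of the form
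\begin{equation}\label{eq:gate}
\eta_4=\eta_1\eta_3+\eta_2,
\end{equation}
where each $\eta_j$ is a \emph{letter}, that is, $0$, $1$ or a variable. (For example, $0=1\cdot\xi+1$ defines $-1$.) Adding trivial equations, we may assume that there is at least one equation and that every variable occurs.

For each equation (\ref{eq:gate}) write down the seven letters $1,0,1,\eta_1,\eta_2,\eta_3,\eta_4$. Concatenate these groups into a word of length $N$. Put $\ell=3N$, and define the word $w_0w_1\cdots w_\ell$ by
$$w_0=1,\qquad w_1=\dots=w_{N-1}=0,\qquad w_N=\dots=w_{2N}=1,$$
followed by the above word of length $N$. We use three kinds of pairs $(\delta,O)$.
\begin{enumerate}
\item $\delta=0$ and $O=\{t:w_t=0\}$.
\item For each $1\leq j\leq N$: $\delta=j$ and $O=\{1,\dots,j-1\}\cup\{t:j\leq t\leq\ell,\ w_t=w_{t-j}\}$.
\item For each equation, whose group occupies the places $t+1,\dots,t+7$: $\delta=2$ and $O=\{t+3,t+4,t+7\}$.
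\end{enumerate}

Consider a point of $\cK$ over any $\C$-algebra. By (1), $p_t=0$ whenever $w_t=0$. In particular $p_1=\dots=p_{N-1}=0$. So the conditions for $o=1,\dots,j-1$ in (2) say that the corresponding polynomial is $1-\lambda_jz^j$, with $\lambda_j$ invertible. With $p_0=1$, the other conditions in (2) say that
\begin{equation}\label{eq:copy}
p_t=\lambda_j\,p_{t-j}\quad\text{whenever }w_t=w_{t-j}.
\end{equation}
Taking $t=j=N$ shows that $p_N=\lambda_N$ is invertible. Put $\lambda=\lambda_1$. Taking $j=1$ gives $p_{N+i}=\lambda^ip_N$ for $0\leq i\leq N$. Then $t=N+j$ gives $\lambda_j=\lambda^j$. Hence $p_t=\lambda^t$ for $N\leq t\leq2N$.

Any two places in $[2N,3N]$ are at distance at most $N$. So (\ref{eq:copy}) shows that $p_t/\lambda^t$ depends only on the letter $w_t$. This assigns a value to each letter, and the letters $0$ and $1$ get the values $0$ and $1$. For the polynomial $1+g'z+g''z^2$ of (3), the first two conditions give $g''=-\lambda^2$ and $g'=-\lambda\eta_1$. The third one becomes $\lambda^{t+7}(\eta_4-\eta_1\eta_3-\eta_2)=0$, which is (\ref{eq:gate}).

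Conversely, a point of $Y$ and a unit $\lambda$ define a point of $\cK$ by the same formulae. The two constructions are functorial and inverse to each other.
\end{proof}

\end{document}
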